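# On the interchange of limits for the rate of convergence to stationarity of queueing networks in heavy traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Goldberg found that the spectral gap of the $M/M/n$ queue in the Halfin–Whitt regime converges to the gap of the limiting diffusion, and asked how generally this interchange of limits holds. We prove it for a general class of Markov processes, which need not be reversible, monotone or one-dimensional. We also obtain total variation bounds that are uniform in the scaling parameter at every rate below the limiting gap, and show that the distance to stationarity converges at every fixed time. The theorem applies to generalized Jackson and multiclass priority networks with non-exponential interarrival and service times in conventional heavy traffic. It also applies to open networks of many-server queues with phase-type service, with or without abandonment, in the Halfin–Whitt regime.

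## 1. Introduction

Heavy-traffic theory replaces a queueing system by a diffusion. With a fixed number of servers, the limit is typically a semimartingale reflecting Brownian motion (SRBM) [Re84, Wi98]. In the many-server regime of Halfin and Whitt (HW), it is a piecewise Ornstein–Uhlenbeck process [HW81, DHT10]. These theorems concern bounded time intervals. They leave open whether the diffusion predicts the steady state, and whether it predicts how fast the steady state is reached.

The first question is now well understood. Gamarnik and Zeevi [GZ06] proved convergence of the stationary laws of generalized Jackson networks. Multiclass networks are treated in [Gu14, BDM23], and many-server queues in [DDG14].

The second question is an old one; see the survey [BD84]. Sharp answers have come mainly from exactly solvable models, such as birth–death processes [vD81] and exponential queues in series [Bl85, DW10]. In the HW regime, Gamarnik and Goldberg [GG13] analyzed the queue, and van Leeuwaarden and Knessl [LK11] analyzed the diffusion. Together they proved the following.

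**Theorem 1** ([GG13, LK11]). *Fix $B>0$. The spectral gap of the $M/M/n$ queue with arrival rate $n-B\sqrt n$ and unit service rate converges to the spectral gap $\gamma(B)$ of the HW diffusion. One has $\gamma(B)=B^2/4$ exactly when $B\le B^*\approx1.85772$.*

The two sides were computed separately, in terms of parabolic cylinder functions, and were found to agree. The first open problem in [GG13, Section 10] asks to what extent such agreement must hold in general.

There are two obstacles. The laws of the queue and of the diffusion are mutually singular, so the two semigroups are not close in norm. Moreover, the gap may be determined at infinity, as it is for $B\le B^*$, where ordinary weak convergence gives no information. For non-reversible networks one also loses the variational formula for the gap.

In this paper we prove a general interchange theorem. We overcome the first obstacle by applying the heavy-traffic limit theorem at every scale between one job and the diffusion scale. We overcome the second by showing that a nearly optimal Lyapunov function can be chosen regular enough to be transferred between the queue and the diffusion, in either direction. We then verify the hypotheses for standard network models in both regimes.

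### 1.1. Outline of the paper

Section 2 contains the main results. Sections 3–5 prove the general theorem, and Sections 6 and 7 apply it to networks. Section 8 compares the results with earlier work, and Section 9 lists open questions. Four technical proofs appear in the Appendix.

## 2. Main results

### 2.1. Definitions and notation

For a signed measure $\nu$ and a function $W\ge1$, let $\|\nu\|_W=\int W\,d|\nu|$ and $\|\nu\|=\|\nu\|_1$. Consider a Markov process on a Borel subset of $\mathbb R^D$ with transition kernels $P^t$. Its *spectral gap* $\gamma\in[0,\infty]$ is the supremum of those $a\ge0$ for which
$$\|P^t(x,\cdot)-\pi\|_W\le C\,W(x)e^{-at}\qquad\text{for all }x,t, \tag{1}$$
for some stationary law $\pi$, some constant $C$, and some $W\ge1$ that is bounded on bounded sets. We set $\gamma=0$ if there is no such $a$.

Weighted norms are the natural setting for non-reversible processes [KM12]. The next lemma, proved in the Appendix, shows that this definition extends the one in [GG13].

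**Lemma 1.** *Consider an irreducible, positive recurrent, reversible chain with finitely many states in each bounded set and finitely many transitions out of each state. Then $\gamma$ is its $L^2(\pi)$ spectral gap.*

The positive constants $c,C$ may change from line to line. They do not depend on the initial state, nor on the index $n$ below unless a single process has been fixed.

### 2.2. The four scales

Let $M\subseteq E\subseteq\mathbb R^D$ be closed convex cones, with $E\ne\{0\}$. In applications, $E$ is the state space of the diffusion and $M$ is the set of equilibria of the critical fluid model. Lebesgue measure on $E$ means that of its linear span. Put
$$h(x)=\operatorname{dist}(x,M),\qquad d_E(x)=\operatorname{dist}(x,E),\qquad \rho(x,y)=|x-y|+d_E(x)+d_E(y).$$

Let $X_n$ be a Markov process on $S_n\subseteq\mathbb R^D$ with kernels $P_n^t$ and gap $\gamma_n$. Let $\varepsilon_n\to0$ be positive numbers, representing the scaled size of one job. Let $X_\infty$ be a Markov process on $S_\infty=E$ with continuous paths, kernels $P^t_\infty$ and gap $\gamma_\infty$, and set $\varepsilon_\infty=0$.

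In the following conditions $n$ is finite and may run along any subsequence.

**(C1) Diffusion scale.** If $z_n\in E$ and $h(z_n)=O(1)$, then $\operatorname{dist}(z_n,S_n)\to0$. If also $x_n\in S_n$ and $|x_n-z_n|\to0$, then for each $t>0$ the bounded-Lipschitz distance between $P_n^t(x_n,\cdot)$ and $P_\infty^t(z_n,\cdot)$ tends to zero.

**(C2) Intermediate scales.** Let $r_n\le1$ and $r_n/\varepsilon_n\to\infty$. Let $z_n\in E$ with $h(z_n)=O(1)$, and start $X_n$ at a point within $O(r_n)$ of $z_n$. Then:

- $(X_n(r_n^2)-z_n)/r_n$ is bounded in $L^1$;
- each of its weak limit points charges every subset of $E$ of positive Lebesgue measure;
- $d_E(X_n(r_n^2))/r_n\to0$ in probability.

**(C3) The scale of one job.** For each $R$ there are $t_0,c>0$ such that, for large $n$, all $x,y\in S_n$ with $h(x),h(y)\le R$ and $\rho(x,y)\le R\varepsilon_n$ satisfy
$$\|P_n^{t_0\varepsilon_n^2}(x,\cdot)-P_n^{t_0\varepsilon_n^2}(y,\cdot)\|\le2-c,\qquad \mathbb E_x|X_n(t_0\varepsilon_n^2)-x|\le\varepsilon_n/c .$$

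**(C4) Fluid scale.** There is a Lipschitz function $H:\mathbb R^D\to[0,\infty)$, vanishing on $M$, such that $\Delta(x,y)=|y-x|+H(y)-H(x)$ satisfies, for every $L>0$,
$$\limsup_n\sup_{x\in S_n,\ t\le1}\mathbb E_xe^{L\Delta(x,X_n(t))}<\infty,\qquad \lim_{R\to\infty}\limsup_n\sup_{h(x)\ge R}\mathbb E_xe^{L\Delta(x,X_n(1))}=0 .$$
An empty supremum is zero.

In applications, (C2) is the same limit theorem as (C1), with the drift multiplied by $r_n$. Condition (C3) is a form of local irreducibility, and (C4) says that the process returns quickly to the vicinity of $M$. Positive recurrence is not assumed.

### 2.3. The interchange theorem

Our main result is the following.

**Theorem 2.** *Suppose that (C1)–(C4) hold.*

(i) $\lim_{n\to\infty}\gamma_n=\gamma_\infty$.

(ii) *Let $0<a<\gamma_\infty$. There are $C,n_0$ such that for $n_0\le n\le\infty$ the process $X_n$ has a unique stationary law $\pi_n$, and*
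$$\|P_n^t(x,\cdot)-\pi_n\|\le Ce^{C|x|-at}\qquad\text{for all }x\in S_n,\ t\ge0 .$$

(iii) *If $\gamma_\infty>0$, then $\pi_n\Rightarrow\pi_\infty$. Moreover, for all $t>0$ and $S_n\ni x_n\to x\in E$,*
$$\|P_n^t(x_n,\cdot)-\pi_n\|\to\|P_\infty^t(x,\cdot)-\pi_\infty\| .$$

Ordinary weak convergence does not imply (i). The following two modifications of the $M/M/n$ queue both preserve its diffusion limit.

- Adjoin an independent coordinate that flips between $0$ and $\varepsilon_n$ at rate $1/n$. Then $\gamma_n\to0$, and (C3) fails.
- Raise the arrival rate to $n-B'\sqrt n$, with $B'>0$ small, when more than $2n$ jobs are present. Then $\limsup\gamma_n\le B'^2/4$, and the uniformity in (C1) fails.

### 2.4. Networks in conventional heavy traffic

Consider finitely many job classes, each served at one single-server station. Each station ranks its classes, uses preemptive-resume priority, and serves each class in order of arrival. Routing is Markovian, with a matrix $\mathsf P$ of spectral radius less than one.

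In the $n$th network, class $k$ has i.i.d. interarrival times distributed as $\zeta_k/\alpha_k^n$ and i.i.d. service times distributed as $\zeta'_k/\mu_k^n$. All primitives are independent, and
$$\alpha^n=\alpha+\varepsilon_n\hat\alpha+o(\varepsilon_n),\qquad \mu^n=\mu+\varepsilon_n\hat\mu+o(\varepsilon_n),\qquad\mu>0 .$$
Classes with $\alpha_k=0$ have no external arrivals. Each of the variables $\zeta=\zeta_k,\zeta_k'$ has mean one and a density bounded below on compact subsets of $(0,\infty)$. As in [GZ06], we assume that
$$\sup_{t\ge0}\mathbb E[e^{c(\zeta-t)}\mid\zeta>t]<\infty\quad\text{for some }c>0. \tag{2}$$

Assume that $\lambda=(I-\mathsf P^\top)^{-1}\alpha>0$, and put $\varrho_k=\lambda_k/\mu_k$. Every station has load $\sum\varrho_k\le1$, and at least one has load one. The lowest class at a station of load one is called *slow*, and all other classes are *fast*. Subscripts $s$ and $f$ denote the corresponding blocks of vectors and matrices.

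Write $l\succeq k$ if $l$ is at the station of $k$ and has at least its priority. Let $Q(t)$ be the vector of job counts and $T_k(t)$ the time spent serving class $k$. Let $Y_k(t)$ be the time during which all classes $l\succeq k$ are empty, and put $y_k=1-\sum_{l\succeq k}\varrho_l$. Define $(\mathsf Nx)_k=x_k-x_{k^+}$, where $k^+$ is the class just above $k$; the second term is omitted if there is none. With $\mathsf A=(I-\mathsf P^\top)\operatorname{diag}(\mu)\mathsf N$,
$$T(t)=\varrho t-\mathsf N(Y(t)-yt),\qquad Q(t)=Q(0)+\mathsf A(Y(t)-yt)+w(t). \tag{3}$$
The second identity defines the noise $w$.

A *fluid path* is a continuous solution $q\ge0$ of (3) on a time interval, with $w=0$. It is required that $Y$ and $T$ be nondecreasing from zero, and that $Y_k$ increase only when $q_l=0$ for all $l\succeq k$. We impose two conditions of the kind used to prove diffusion limits for such networks [CY01, Gu14].

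**(N1)** $\mathsf A_{ff}$ is invertible, and $\mathsf R=\mathsf A_{ss}-\mathsf A_{sf}\mathsf A_{ff}^{-1}\mathsf A_{fs}$ is completely-$\mathcal S$. That is, each principal submatrix maps some positive vector to a positive vector.

**(N2)** There is $C_0>0$ such that every fluid path has $q_f(t)=0$ for $t\ge C_0|q_f(0)|$.

Both conditions hold for every generalized Jackson network whose stations all have load one. There are then no fast classes, and $\mathsf R$ is a nonsingular M-matrix. They also hold if the classes can be numbered so that routes increase the number and lower numbers have priority, as in first-buffer-first-served lines. In that case $\mathsf R$ is triangular with positive diagonal, and (N2) follows by induction on the class.

Let $\Gamma x=x_s-\mathsf A_{sf}\mathsf A_{ff}^{-1}x_f$ and $b=\hat\alpha-(I-\mathsf P^\top)\operatorname{diag}(\hat\mu)\varrho$. With $\mathsf P_k$ the $k$th row of $\mathsf P$, define the positive definite matrix
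$$\Sigma=\operatorname{diag}(\alpha_k\operatorname{Var}\zeta_k)+(I-\mathsf P^\top)\operatorname{diag}(\lambda_k\operatorname{Var}\zeta'_k)(I-\mathsf P)+\sum_k\lambda_k\big(\operatorname{diag}\mathsf P_k-\mathsf P_k^\top\mathsf P_k\big).$$
Let $X_\infty$ be the SRBM with drift $\Gamma b$, covariance $\Gamma\Sigma\Gamma^\top$ and reflection matrix $\mathsf R$. By [TW93], it exists, is unique in law, is strong Markov, and spends zero Lebesgue time on the boundary.

The Markov state of the network consists of $Q$ and the elapsed parts of the current interarrival and service times. We record an elapsed time $u$ as $u/(1+u)$. Let $X_n(t)$ be $\varepsilon_n$ times the state at time $t/\varepsilon_n^2$, and let $E=M$ be the orthant of the slow job counts.

**Theorem 3.** *Under (N1) and (N2), conditions (C1)–(C4) hold and $\gamma_\infty<\infty$. In particular, the spectral gap of the $n$th network, in its original time units, is*
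$$\varepsilon_n^2\,(\gamma_\infty+o(1)).$$

Budhiraja and Lee [BL07] proved (1) for the SRBM, with some $a>0$, under the stability condition of [DW94]. This condition requires every solution of the Skorokhod problem for $\mathsf R$ with input $x+\Gamma bt$ to tend to zero. Under it, $\gamma_\infty>0$ and all of Theorem 2 applies. For a generalized Jackson network it holds when each station has load $1-\kappa_j\varepsilon_n+o(\varepsilon_n)$ with $\kappa_j>0$.

With a single bottleneck and $\Gamma b<0$, the limit is a one-dimensional reflecting Brownian motion, whose gap is classical [LMT96]. Theorem 3 then holds with the explicit value $\gamma_\infty=(\Gamma b)^2/(2\Gamma\Sigma\Gamma^\top)$.

### 2.5. Networks in the Halfin–Whitt regime

Now consider an open network of first-come-first-served many-server stations, with routing matrix $\mathsf P$ of spectral radius less than one. Station $j$ has Poisson external arrivals at rate $\varepsilon_n^{-2}\alpha_j$, where $\lambda=(I-\mathsf P^\top)^{-1}\alpha>0$. Its service law is phase-type with mean $1/\mu_j$. Each job waiting there abandons the network at rate $\vartheta_j\ge0$. The number of servers is
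$$N_j=\varepsilon_n^{-2}\lambda_j/\mu_j+\varepsilon_n^{-1}B_j+o(\varepsilon_n^{-1}),\qquad B_j\in\mathbb R .$$

Write $a\in j$ for a phase of station $j$, and $p_a$ for its initial probability. Every phase is assumed reachable. Let $\mathsf G$ be the sub-generator, on the set of all phases, of a job that moves through the network without waiting. Let $m>0$ solve $(\mathsf G^\top m)_a=-\alpha_jp_a$ for $a\in j$.

If $Z_a$ jobs are in service in phase $a$ and $Q_j$ jobs wait at station $j$, the state of $X_n$ is
$$x_a=\varepsilon_n\big(Z_a+p_aQ_j-N_jm_a\mu_j/\lambda_j\big),\qquad a\in j .$$
The scaled queues and centered occupancies are recovered as
$$q_j(x)=\Big(\sum_{a\in j}x_a\Big)^+,\qquad z_a(x)=x_a-p_aq_j(x).$$
These are the network versions of the coordinates in [DHT10]. For $a\in j$, put $b_a(x)=(\mathsf G^\top z(x))_a-\vartheta_jp_aq_j(x)$ and $\hat m_a=B_jm_a\mu_j/\lambda_j$. Let $X_\infty$ solve
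$$dX=\big(b(X)+\mathsf G^\top\hat m\big)\,dt+d\mathcal W, \tag{4}$$
where $\mathcal W$ is a Brownian motion with covariance $-\operatorname{diag}(m)\mathsf G-\mathsf G^\top\operatorname{diag}(m)$. This matrix is positive definite because every phase leads to the exit. Take
$$E=\mathbb R^D,\qquad M=\{x:\ z(x)=0,\ \vartheta_jq_j(x)=0\text{ for all }j\}.$$

**Theorem 4.** *Every such network satisfies (C1)–(C4), and hence $\gamma_n\to\gamma_\infty$. If all $B_j$ are positive, or all $\vartheta_j$ are positive, then $\gamma_\infty>0$.*

### 2.6. Outline of proof

Section 3 derives from (C2) and (C3) a Hölder estimate in total variation that is uniform in $n$. The idea of obtaining regularity from limit theorems at all scales comes from the compactness method in homogenization [AL87].

Section 4 shows that a gap for a single process with large index, possibly $\infty$, produces a Lyapunov function with nearly the same rate for all such processes. The main step is a Harnack inequality.

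Section 5 compares the remaining discrete spectra by a resolvent argument in the style of [An71, KL99].

In Sections 3–5, "for large $n$" includes $n=\infty$, and $P_n=P_n^1$. By (C1) and Fatou's lemma, the bounds in (C4) also hold for $n=\infty$.

## 3. Continuity in total variation

In this section we prove the following estimate.

**Proposition 1.** *For each $R$ there are $\beta\in(0,1)$ and $C$ such that, for large $n$, $0<t\le1$, and $x,y\in S_n$ with $h(x),h(y)\le R$,*
$$\|P_n^t(x,\cdot)-P_n^t(y,\cdot)\|\le C\Big(\frac{\rho(x,y)+\varepsilon_n}{\sqrt t}\Big)^{\beta}.$$

Let $d(x,y)=\rho(x,y)+\varepsilon_n$ for $x\neq y$, and $d(x,x)=0$. We first show that a small power of $d$ can be contracted.

**Lemma 2.** *For each $R$ there are $\beta,\kappa\in(0,1)$ and $C$ such that the following holds for large finite $n$. Suppose that $h(x),h(y)\le R$ and $0<d(x,y)\le1$. Then there are a time $\tau\le Cd(x,y)^2$ and a coupling $(X,Y)$ of $P_n^\tau(x,\cdot)$ and $P_n^\tau(y,\cdot)$ with*
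$$\mathbb E\,d(X,Y)^\beta\le\kappa\,d(x,y)^\beta,\qquad \mathbb E\big(|X-x|+|Y-y|\big)\le C\,d(x,y).$$

*Proof.* We claim that, for some integer $N\ge2$, the conclusion holds whenever $n\ge N$ and $d(x,y)\ge N\varepsilon_n$, with
$$\tau=d(x,y)^2,\qquad \beta=1/N,\qquad \kappa=1-N^{-2},\qquad C=N .$$
Otherwise choose a counterexample for each $N$. Apply (C2) to both starting points, with $r=d(x,y)$ and with $z$ the projection of $x$ on $E$. The second inequality then holds for large $N$.

Along a subsequence, the two rescaled laws converge. Both limits charge every subset of $E$ of positive measure, so they are not mutually singular. We can therefore choose couplings such that
$$\xi_N=(\rho(X,Y)+\varepsilon_n)/r\Rightarrow\xi,\qquad \mathbb P(\xi=0)>0,\qquad \mathbb E\xi_N=O(1).$$
Fix $\beta_0\in(0,1)$ with $\mathbb E\xi^{\beta_0}<1$. By uniform integrability, $\mathbb E\xi_N^{\beta_0}\le1-c$ for large $N$. Jensen's inequality now gives
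$$\mathbb E\xi_N^{1/N}\le(1-c)^{1/(N\beta_0)}\le1-N^{-2}$$
for large $N$. This contradiction proves the claim.

If $d(x,y)<N\varepsilon_n$, use (C3) and a maximal coupling. Then $\mathbb P(X=Y)\ge c$, the second inequality holds, and $\mathbb E\,d(X,Y)\le Cd(x,y)$. Hölder's inequality gives
$$\mathbb E\,d(X,Y)^\beta\le(1-c)^{1-\beta}C^\beta d(x,y)^\beta,$$
and the factor is less than one for small $\beta$. By Jensen's inequality a contraction persists when $\beta$ is decreased, so one exponent serves in both cases. ∎

*Proof of Proposition 1.* First let $n$ be finite, and apply Lemma 2 with radius $R+1$. Fix $f$ with $|f|\le1$, and define
$$\omega(t,x,y)=\min\big(\sqrt t,\ R+1-h(x),\ R+1-h(y)\big)^+,$$
$$A=\sup_{t\le1,\ x\ne y}\ \frac{\omega(t,x,y)^\beta}{d(x,y)^\beta}\,|P_n^tf(x)-P_n^tf(y)|\le2\varepsilon_n^{-\beta}.$$
Choose $\delta\in(0,1)$ with $\kappa'=\kappa(1-\delta)^{-\beta}<1$, and then $\eta\in(0,1)$ with $C\eta^2\le\delta$.

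If $d\ge\eta\omega$, the quantity in the supremum is at most $2\eta^{-\beta}$. If $d<\eta\omega$, Lemma 2 applies with $\tau\le\delta t$. Outside an event of probability at most $Cd/(\delta\omega)$, both copies move by at most $\delta\omega$, and then $\omega(t-\tau,X,Y)\ge(1-\delta)\omega$. Thus
$$|P_n^tf(x)-P_n^tf(y)|\le\mathbb E|P_n^{t-\tau}f(X)-P_n^{t-\tau}f(Y)|\le\kappa'A\Big(\frac d\omega\Big)^\beta+\frac{2C}{\delta}\,\frac d\omega .$$
It follows that $A\le\max(2\eta^{-\beta},\ \kappa'A+2C/\delta)$. Hence $A$ is bounded independently of $n$ and $f$. Since $\omega=\sqrt t$ when $h(x),h(y)\le R$, this proves the estimate.

The case $n=\infty$ follows from (C1), because total variation is lower semicontinuous under weak convergence. ∎

## 4. A common Lyapunov function

An *$L$-weight* is a function $U=ve^{LH}$ on $\mathbb R^D$, where $v\ge1$ and $\log v$ is $L$-Lipschitz. In this section we prove the following.

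**Proposition 2.** *Let $0<a<a'$. There is $n_0$ with the following property. If $\gamma_m>a'$ for some $m\in[n_0,\infty]$, then there are $L>0$, an $L$-weight $U$, an integer $k\ge1$ and a closed ball $K$ such that*
$$P_n^kU\le e^{-ak}U\quad\text{on }S_n\setminus K,\qquad\text{for all }n\in[n_0,\infty]. \tag{5}$$

We begin with some consequences of the hypotheses. Write $G(R,\delta)=\{h\le R,\ d_E\le\delta\}$.

**Lemma 3.** *Fix $L$. The following hold for large $n$, with constants and thresholds independent of the $L$-weight $U$.*

(i) *$P_n^tU^2\le C^{1+t}U^2$. Also, $P_n^t(x,F)\le C^{1+t}U(x)e^{-L\operatorname{dist}(x,F)}$ for Borel sets $F$.*

(ii) *For each $\eta>0$ there is $R$ such that, for each $\delta>0$ and large $n$, $P_n(U1_{G(R,\delta)^c})\le\eta U$.*

(iii) *If $h(x),h(y)\le R$ and $\rho(x,y)\le4$, then*
$$\|P_n(x,\cdot)-P_n(y,\cdot)\|_U\le C_R(\rho(x,y)+\varepsilon_n)^{\beta/2}U(x).$$

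(iv) *For all $R,\delta>0$ there is $c>0$ such that $P_n(x,\{y:|y-z|\le\delta\})\ge c$ whenever $h(x)\le R$, $z\in E$ and $|x-z|\le R$.*

*Proof.* We have $U(y)\le U(x)e^{L\Delta(x,y)}$ and $\Delta(x,y)\ge|x-y|-H(x)$. Moreover, $\Delta$ satisfies the triangle inequality. So (i) follows from (C4), the Markov property and Markov's inequality.

For (ii), (C4) gives $R_0$ such that $P_nU\le\eta U$ on $\{h\ge R_0\}$. On $\{h\le R_0\}$, the probability $P_n(x,\{h>R\})$ is uniformly small for large $R$, again by (C4). On the same set, $P_n(x,\{d_E>\delta\})\to0$ uniformly, by (C2) with $r_n=1$. Now use (i) and the Cauchy–Schwarz inequality.

Part (iii) follows in the same way from (i) and Proposition 1. For finite $n$, a sequence violating (iv) would contradict (C2) with $r_n=1$. The bound passes to $n=\infty$ by (C1). ∎

For the rest of the section, fix $\theta\in(e^{-a'},e^{-a})$ and an index $m$ with $\gamma_m>a'$. We have no control over the weight in (1) as $m$ varies. The next two lemmas replace it by a weight whose regularity does not depend on $m$.

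**Lemma 4.** *There is $V:S_m\to[1,\infty)$, bounded on bounded sets, with the following properties.*

(i) *$P_mV\le\theta V$ outside some ball $K_0$.*

(ii) *$P_mV\le C_*V$ everywhere, where $C_*$ depends only on $\theta$ and $a'$.*

(iii) *$V$ is the increasing limit of bounded functions $V_j\ge0$ satisfying $V_j\le1+\theta^{-1}P_mV_j$.*

*Proof.* Let $W,\pi$ satisfy (1) with rate $a'$, and put $s=e^{-a'}<\theta$. Choose an integer $l$ with $s^l<\theta^{l+1}$. Define $\mathcal Qf=s^lP_mf$ on $K_0$ and $\mathcal Qf=P_mf$ elsewhere. By (1),
$$\mathcal Q^{(l+1)j}W\le P_m^{lj}\mathcal Q^jW\le\pi(\mathcal Q^jW)+C_ms^{lj}W,$$
where $C_m$ does not depend on $j$ or $K_0$. As $K_0$ increases to $\mathbb R^D$, $\pi(\mathcal Q^jW)$ decreases to $s^{lj}\pi(W)$.

Taking first $j$ and then $K_0$ large, we obtain $\mathcal Q^{(l+1)j}W\le\frac12\theta^{(l+1)j}W$. Therefore
$$V=\sum_{i\ge0}\theta^{-i}\mathcal Q^i1$$
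is at most a multiple of $W$. It satisfies $V=1+\theta^{-1}\mathcal QV$, which gives (i), and (ii) with $C_*=s^{-l}$. Its partial sums satisfy (iii). ∎

**Lemma 5.** *There are constants $L,C,C_R$, independent of $m$, such that for large $m$ there is an $L$-weight $U$ with $V\le CU$ on $S_m$. Moreover, for each $R$ and large $m$, $U\le C_RV$ on $S_m\cap\{h\le R\}$.*

*Proof.* Lemmas 3(iv) and 4(ii) imply the following for large $m$.

$(*)$ If $x\in S_m$, $h(x)\le R$, $z\in E$ and $|x-z|\le R$, then some $y\in S_m$ with $|y-z|\le\delta$ has $V(y)\le C(R,\delta)V(x)$.

Choose $L>0$ with $e^L\ge C(2,1)$, and define
$$v(y)=\inf\{V(x)e^{L|x-y|}:\ x\in S_m,\ h(x)\le1\},\qquad U=ve^{LH}.$$
This is an $L$-weight. Let $\Pi$ be the projection on $M$. Applying $(*)$ with $z=\Pi x$ and $\delta=1$ gives $v\le C_RV$ on $S_m\cap\{h\le R\}$. Since $H$ is bounded on that set, the second assertion follows.

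Next let $z\in E$ with $h(z)\le R$. Choose $x$ that attains the infimum defining $v(z)$ up to a factor $2$. Divide the segment from $\Pi x$ to $\Pi z$, which lies in $M$, into at most $|x-z|+1$ pieces of length at most one. Apply $(*)$ with parameters $(2,1)$ at the successive endpoints, and then with $(R+1,\delta)$ at $z$. This produces
$$y\in S_m\quad\text{with}\quad|y-z|\le\delta,\qquad V(y)\le C_{R,\delta}\,v(z). \tag{6}$$

We now extend this bound to all points. Take $R$ from Lemma 3(ii) with $\eta=\theta/4$, and let $\delta\le1$. Let $A$ and $A'$ be the suprema of $V_j/U$ over $S_m$ and over $S_m\cap G(R,\delta)$. They are finite because $V_j$ is bounded. Lemmas 4(iii) and 3(i)–(ii) give
$$A\le1+CA'+A/4 .$$

For $x\in S_m\cap G(R,\delta)$, let $z$ be its projection on $E$, so that $h(z)\le R$. Take $y$ from (6). Then $\rho(x,y)\le4\delta$, and
$$V_j(x)\le1+\theta^{-1}\big(P_mV(y)+A\,\|P_m(x,\cdot)-P_m(y,\cdot)\|_U\big).$$
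By Lemmas 4(ii) and 3(iii),
$$A'\le C_\delta+C(\delta+\varepsilon_m)^{\beta/2}A .$$
For $\delta$ small and $m$ large, the two inequalities give $A\le C+A/2$. Letting $j\to\infty$ proves that $V\le CU$. ∎

*Proof of Proposition 2.* Keep $U$, and the radius $R$ corresponding to $\eta=\theta/4$. Let
$$f=U\min\big(1,(R+1-h)^+\big).$$
By Lemma 5, $f\le CV$ on $S_m$. By Lemma 4, $P_mV\le\theta V+C_m1_{K_0}$. Iterating, and using Lemma 3(i) and $V\le CU$, we obtain for each $j$
$$P_m^jf(x)\le C\theta^jU(x)\qquad\text{when }|x|\text{ is sufficiently large}. \tag{7}$$
Here and below, $C$ does not depend on $j$, $k$ or $m$.

Fix $k$. The functions $f(z+\cdot)/U(z)$ are uniformly bounded and uniformly Lipschitz on bounded sets, over all $z$ and all $L$-weights. Condition (C4) and Lemma 3(i) supply tightness and uniform integrability. So (C1) gives $\delta'\in(0,1)$ and $n_0$, depending on $k$ but not on $U$, with the following property. For $n_0\le n<\infty$ and $z\in E$ with $h(z)\le R$, there are points $x\in S_n$ within $\delta'$ of $z$, and each satisfies
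$$|P_n^jf(x)-P_\infty^jf(z)|\le\theta^kU(z),\qquad 1\le j\le k .$$

Suppose that $m\ge n_0$. We use this comparison first to pass from $m$ to $\infty$, and then from $\infty$ to $n$. It shows that (7) holds for every $n\in[n_0,\infty]$ and $j\le k$ on $S_n\cap G(R,\delta')$, outside a ball independent of $n$. We take $n_0$ large enough that Lemma 3(ii) also holds with $\delta'$.

To treat the remaining states, define
$$a_j=\lim_{r\to\infty}\ \sup\{P_n^jf(x)/U(x):\ n_0\le n\le\infty,\ x\in S_n,\ |x|\ge r\}.$$
Write $P_n^{j+1}f=P_n(P_n^jf)$, and split the integral over a large ball, the rest of $G(R,\delta')$, and the rest of its complement. By Lemma 3(i), the ball contributes nothing as $|x|\to\infty$. The other two parts give
$$a_{j+1}\le C\theta^j+\theta a_j/4,\qquad j<k .$$
Since $a_0\le1$, it follows that $a_j\le C\theta^j$ for $j\le k$.

Finally, Lemma 3(ii) gives $P_nU\le(\theta/4)U+P_nf$. Hence
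$$P_n^kU\le(\theta/4)^kU+\sum_{j=1}^k(\theta/4)^{k-j}P_n^jf\le C\theta^kU$$
outside a ball. As $C$ is independent of $k$ and $m$, we may choose $k$ at the outset so that $C\theta^k\le e^{-ak}$. ∎

## 5. The limiting spectral gap

In this section we prove Theorem 2. Suppose that (5) holds, and put $\mathcal T_n=P_n^k$ and $\theta_0=e^{-ak}$. Then $\mathcal T_nU\le\theta_0U+C$, so every signed measure $\nu$ satisfies
$$\|\nu\mathcal T_n\|_U\le\theta_0\|\nu\|_U+C\|\nu\|. \tag{8}$$
Let $\mathcal B_n$ be the space of measurable $f:S_n\to\mathbb C$ with $|f|_U=\sup|f|/U<\infty$. Let $\overline{\mathcal B}_n$ be its quotient by the constants, with norm $[f]$. The operators $\mathcal T_n$ are uniformly bounded on both spaces.

**Lemma 6.** (i) *Suppose that, for some $r<1$ and all $j,x,y$,*
$$\|\mathcal T_n^j(x,\cdot)-\mathcal T_n^j(y,\cdot)\|_U\le C_1r^j(U(x)+U(y)). \tag{9}$$
*Then $X_n$ satisfies (1) with weight $U$ and rate $-k^{-1}\log r$. The constant depends on $n$ only through $C_1$.*

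(ii) *If $\gamma_n>a$, then $\mathcal T_n$ has spectral radius at most $\theta_0$ on $\overline{\mathcal B}_n$.*

*Proof.* (i) Integrate (9) in $y$ against $\mathcal T_n(x,\cdot)$. This shows that $\mathcal T_n^j(x,\cdot)$ is Cauchy in $\|\cdot\|_U$. Its limit $\pi_n$ does not depend on $x$, and lies within $Cr^jU(x)$ of it. Since $P_n^t$ commutes with $\mathcal T_n$, the law $\pi_n$ is stationary. Lemma 3(i) covers the times between multiples of $k$.

(ii) The measures $\nu_j=\mathcal T_n^j(x,\cdot)-\pi_n$ satisfy $\|\nu_j\|\le C\theta_0^j$ uniformly for $x\in S_n\cap K$. Also $\pi_n(U)<\infty$, by the drift inequality and truncation. For $r>\theta_0$, (8) therefore gives $\|\nu_j\|_U\le Cr^j$ on $K$.

Let $|f|_U\le1$ and $f_j=\mathcal T_n^jf-\pi_n(f)$. Using this bound on $K$ and (5) elsewhere, we get
$$|f_{j+1}|_U\le\max\big(Cr^{j+1},\ \theta_0|f_j|_U\big).$$
Hence $|f_j|_U\le Cr^j$. ∎

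**Lemma 7.** *Suppose that, along a sequence of finite indices $n\to\infty$,*
$$[f_n]=1,\qquad [(\mathcal T_n-z_n)f_n]\to0,\qquad z_n\to z,\qquad |z|>\theta_0 .$$
*Then $z$ is an eigenvalue of $\mathcal T_\infty$ on $\overline{\mathcal B}_\infty$. Moreover, there are only countably many such eigenvalues of modulus greater than $\theta_0$.*

*Proof.* Choose representatives with $|f_n|_U\le2$. Along a subsequence there is a constant $c_0\in\mathbb C$ such that
$$|z_nf_n-\mathcal T_nf_n-c_0|_U\to0 . \tag{10}$$
By Lemma 3(iii), the functions $\mathcal T_nf_n$ are asymptotically equicontinuous at points of $E$. By (10), so are the $f_n$. A diagonal argument gives a further subsequence and $f\in\mathcal B_\infty$ such that $f_n(x_n)\to f(x)$ whenever $S_n\ni x_n\to x\in E$. Condition (C1) and uniform integrability now give $zf=\mathcal T_\infty f+c_0$.

We must show that $f$ is not constant. If it is, subtract it from each $f_n$, so that $f=0$ and $c_0=0$. For any $x_n\in S_n\cap K$, the laws $\mathcal T_n(x_n,\cdot)$ are tight. Their limit points are carried by $E$, by (C2) applied to the last unit of time. Hence $\mathcal T_nf_n(x_n)\to0$, and (10) shows that $f_n\to0$ uniformly on $K$. Outside $K$, (5) and (10) give
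$$|z_n||f_n|\le\big(\theta_0|f_n|_U+o(1)\big)U .$$
Since $|z|>\theta_0$, it follows that $|f_n|_U\to0$. This contradicts $[f_n]=1$.

For the last assertion, $1_K\mathcal T_\infty$ is compact on $\mathcal B_\infty$, by Lemma 3(iii) and the Arzelà–Ascoli theorem. The operator $1_{K^c}\mathcal T_\infty$ has norm at most $\theta_0$. So the spectrum of $\mathcal T_\infty$ in $\{|z|>\theta_0\}$ is discrete. Every eigenvalue $z\ne1$ on the quotient is also an eigenvalue on $\mathcal B_\infty$. ∎

*Proof of Theorem 2.* We first prove (ii), together with $\liminf\gamma_n\ge\gamma_\infty$. Let $0<a_1<a<a'<\gamma_\infty$, and apply Proposition 2 with $m=\infty$. Put $r=e^{-a_1k}>\theta_0$. By Lemma 6(ii), $\mathcal T_\infty$ has no eigenvalue of modulus at least $r$ on $\overline{\mathcal B}_\infty$. Lemma 7 therefore gives $c>0$ such that, for large $n$,
$$[(\mathcal T_n-z)f]\ge c\,[f]\qquad\text{for all }f\text{ and all }|z|\ge r .$$

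A spectral point of maximal modulus is an approximate eigenvalue. So $\mathcal T_n$ has spectral radius less than $r$ on $\overline{\mathcal B}_n$, and its resolvent has norm at most $1/c$ on $\{|z|=r\}$. Cauchy's formula gives
$$[\mathcal T_n^jf]\le c^{-1}r^{j+1}[f].$$
This implies (9) with a constant independent of $n$. By Lemma 6(i), $\gamma_n\ge a_1$. Since $U(x)\le Ce^{C|x|}$, assertion (ii) holds with rate $a_1$.

To complete (i), suppose that $\gamma_\infty<a<a'<\limsup\gamma_n$. Pass to a subsequence on which $\gamma_n>a'$, and apply Proposition 2 with one large index $m$ from it. Choose $r\in(\theta_0,e^{-k\gamma_\infty})$ such that $\mathcal T_\infty$ has no eigenvalue of modulus $r$ on $\overline{\mathcal B}_\infty$.

By Lemma 6(ii), the spectrum of $\mathcal T_n$ on $\overline{\mathcal B}_n$ lies inside the circle $\{|z|=r\}$. By Lemma 7, the resolvents are uniformly bounded on that circle. So (9) again holds uniformly along the subsequence. By (C1) and lower semicontinuity, it holds for $n=\infty$. Lemma 6(i) then gives $\gamma_\infty\ge-k^{-1}\log r>\gamma_\infty$, a contradiction.

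We now prove (iii). The convergence $\pi_n\Rightarrow\pi_\infty$ follows from (ii) and (C1). Write $D_n(t)$ and $D_\infty(t)$ for the two distances in (iii). Lower semicontinuity gives $\liminf D_n(t)\ge D_\infty(t)$.

For the reverse inequality, choose $f_n$ with $|f_n|\le1$ attaining $D_n(t)$, and let $0<\delta<\min(t,1)$. By Proposition 1, every subsequence has a further subsequence along which $P_n^\delta f_n$ converges, in the sense used in Lemma 7, to some $g$ with $|g|\le1$. Along it,
$$D_n(t)\to P_\infty^{t-\delta}g(x)-\pi_\infty(g)\le D_\infty(t-\delta).$$
Finally,
$$D_\infty(t-\delta)-D_\infty(t)\le\mathbb E_x\|P_\infty^{t-\delta}(X_\infty(\delta),\cdot)-P_\infty^{t-\delta}(x,\cdot)\|.$$
The right side tends to zero with $\delta$, by Proposition 1 and path continuity. ∎

## 6. Analysis of priority networks

In this section we prove Theorem 3. We work in unscaled units, and write $w^*(t)=\sup_{t'\le t}|w(t')|$.

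Up to a term bounded by $C\varepsilon_nt$, the noise $w(t)$ is a linear combination of centered renewal processes and centered routing counts, observed at times not exceeding $t$. By (2), the initial residual times have uniformly exponential tails. Exponential maximal inequalities for the underlying random walks therefore give the standard bound
$$\mathbb Ee^{uw^*(t)}\le Ce^{C(u^2+u\varepsilon_n)t},\qquad 0<u\le c, \tag{11}$$
uniformly in the initial state. The next lemma, proved in the Appendix, controls the fast classes.

**Lemma 8.** *There is a Lipschitz, positively homogeneous function $F$ on the orthant with $|q_f|\le F(q)\le C|q_f|$, and there is $u_0>0$, such that for large $n$ and all $t$,*
$$\mathbb Ee^{u_0F(Q(t))}\le Ce^{u_0(F(Q(0))-t/4)^+},\qquad \mathbb Ee^{u_0F^*(t)}\le C(1+t)e^{u_0F(Q(0))},$$
*where $F^*(t)=\sup_{t'\le t}F(Q(t'))$.*

Applying $\Gamma$ to (3), and using $y_s=0$, gives
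$$Q_s(t)=Q_s(0)+\Gamma w(t)+\mathsf A_{sf}\mathsf A_{ff}^{-1}\big(Q_f(t)-Q_f(0)\big)+\mathsf RY_s(t). \tag{12}$$
Thus $Q_s$ solves a Skorokhod problem with a completely-$\mathcal S$ matrix. We use two results of Williams [Wi98] about such problems.

- *Oscillation inequality.* The oscillation of any solution on an interval is at most a constant, depending only on $\mathsf R$, times the oscillation of its input.
- *Invariance principle.* Suppose that the inputs converge weakly to a nondegenerate Brownian motion. Then the triples of input, solution and regulator are tight. The solutions converge to the SRBM if, in every limit point, the centered input is a martingale for the filtration of the triple.

The oscillation inequality and (3) give
$$\sup_{t'\le t}|Q(t')-Q(0)|\le C\big(\min(F^*(t),t)+w^*(t)\big). \tag{13}$$

**Lemma 9.** *Suppose that $\ell_n\to\infty$ and $\ell_n\varepsilon_n\to r\in[0,1]$. Suppose also that $Q(0)/\ell_n\to\xi$, where $\xi_f=0$ and the coordinates of $\xi_s$ lie in $[0,\infty]$. For each $t>0$, the law of $(Q(\ell_n^2t)-Q(0))/\ell_n$ converges to a limit depending only on $r,\xi,t$. The limit is carried by the slow coordinates and charges every subset of $\{x>-\xi_s\}$ of positive measure. For finite $\xi$, it is the increment law of the SRBM with drift $r\Gamma b$ started at $\xi_s$.*

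*Proof.* First let $\xi$ be finite. By Lemma 8, $F^*(\ell_n^2t)/\ell_n\to0$ in probability. By (3), (11) and (13), $T(\ell_n^2t)/\ell_n^2\to\varrho t$. The functional central limit theorem and a random time change now show that $w(\ell_n^2\cdot)/\ell_n$ converges to a Brownian motion with drift $rb$ and covariance $\Sigma$.

This convergence holds from every sequence of initial states with $Q_f(0)=o(\ell_n)$. By the Markov property, in any joint limit the future Brownian increments are independent of the past of all the processes. The invariance principle therefore applies to (12).

If some coordinates of $\xi$ are infinite, lower the corresponding initial queues to $\lfloor N\ell_n\rfloor$. Driven by the same primitives, the two networks have the same increments until a lowered queue empties. By (13), this happens before time $\ell_n^2t$ with probability at most $C/N+o(1)$. Letting $N\to\infty$ proves convergence.

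The limit dominates the increment law of the SRBM started from the lowered point, restricted to the event that the lowered coordinates stay positive. At almost every small time, this SRBM is in the open orthant. From there it moves as a nondegenerate Brownian motion until it hits the boundary. Such a killed Brownian motion has a positive density throughout the open orthant. Since $N$ is arbitrary, the positivity assertion follows. ∎

The following lemma is also proved in the Appendix.

**Lemma 10.** *The networks satisfy (C3).*

*Proof of Theorem 3.* For (C1), the density of $S_n$ is clear. Take $\ell_n=1/\varepsilon_n$, and pass to a subsequence on which $z_n\to\xi$, allowing infinite coordinates. Lemma 9 identifies the limit of the network's increment law. The increment law of the SRBM from $z_n$ has the same limit. Indeed, by the finite case of Lemma 9, it is within $1/n$ of the increment law of a network of much larger index started within $1/n$ of $z_n$.

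For (C2), take $\ell_n=r_n/\varepsilon_n$, so that $Q_f(0)=O(\ell_n)$. The $L^1$ bound follows from (11), (13) and Lemma 8. That lemma also shows that $Q_f$ is bounded in probability at times $\ell_n^2/2$ and $\ell_n^2$.

Pass to a subsequence on which $r_n$ converges, $z_n/r_n\to\xi^0$, and $(X_n(r_n^2/2)-z_n)/r_n$ converges in law. Apply Lemma 9 from time $\ell_n^2/2$, using the Markov property and Skorokhod's representation. The limit law in (C2) is then a mixture of laws, each charging all subsets of $\{x>-\xi^0_s\}$ of positive measure. That set contains the relative interior of $E$, so (C2) holds.

For (C4), let $t\le\varepsilon_n^{-2}$ and $g=\varepsilon_n\min(F(Q(0)),t/4)$. By (11), (13), Lemma 8 and Jensen's inequality,
$$\varepsilon_n|Q(t)-Q(0)|\le C_1g+\xi_1,\qquad \varepsilon_n\big(F(Q(t))-F(Q(0))\big)\le-g+\xi_2 .$$
Here $\xi_1,\xi_2\ge0$, and each of their exponential moments is uniformly bounded for large $n$.

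Let $H$ be $(C_1+1)F$, evaluated at the positive parts of the queue coordinates. Then $\Delta\le-g+C(1+\xi_1+\xi_2)$. At $t=\varepsilon_n^{-2}$, we have $g\to\infty$ as $n$ and $h(x)$ tend to infinity. This proves (C4), and Lemma 10 gives (C3).

Finally, suppose that $\gamma_\infty=\infty$. By (5), for every $a$, the probability of remaining in a sufficiently distant unit ball would decay at rate at least $a$. Inside the open orthant the SRBM is a Brownian motion with constant drift, so this rate is finite and does not depend on the ball. Hence $\gamma_\infty<\infty$. ∎

## 7. Analysis of many-server networks

In this section we prove Theorem 4. Let $\varphi_t$ be the flow of $\dot x=b(x)$. The function $b$ is Lipschitz and vanishes on $M$, so $|b|\le Ch$. Also, $h(x)$ is comparable to $|z(x)|+\sum_j\vartheta_jq_j(x)$.

**Lemma 11.** *For all $x$ and $t\ge0$, $h(\varphi_tx)\le Ce^{-ct}h(x)$.*

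*Proof.* Let $\mathsf G_j$ be the sub-generator of the service law at station $j$, and let $d_a$ be the completion rate in phase $a$. Along the flow, put
$$\mathrm{out}_j=\sum_{a\in j}d_az_a,\qquad \mathrm{in}_j=\sum_i\mathsf P_{ij}\,\mathrm{out}_i .$$
For $a\in j$,
$$\dot z_a=(\mathsf G_j^\top z)_a+p_a(\mathrm{in}_j-\vartheta_jq_j-\dot q_j).$$
At almost every time with $q_j=0$, the last bracket equals $\mathrm{in}_j$. While $q_j>0$, the sum $\sum_{a\in j}z_a$ stays at zero, so the bracket equals $\mathrm{out}_j$. Hence, almost everywhere,
$$\dot z_a=(\mathsf G_j^\top z)_a+p_a\big(\sigma_j\,\mathrm{out}_j+(1-\sigma_j)\,\mathrm{in}_j\big),\qquad \sigma_j\sum_{a\in j}z_a=0, \tag{14}$$
for some measurable $\sigma_j(t)\in[0,1]$.

Consider any solution of (14), and put $u_a=z_a/m_a$. Then $\dot u=\Lambda(t)u$, where $\Lambda(t)$ is bounded and has nonnegative off-diagonal entries. Substituting $z=m$ in the right side of the differential equation gives
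$$(\Lambda\mathbf 1)_a=-(1-\sigma_j)\alpha_jp_a/m_a\le0 .$$
So $|u|_\infty$ is nonincreasing. We claim that $|u(1)|_\infty<1$ if $|u(0)|_\infty=1$.

Suppose not. Changing sign if necessary, assume that $u_a(1)=1$ for some $a$. Since $\frac d{dt}(1-u_a)\ge-C(1-u_a)$, the set $\{a:u_a(t)=1\}$ is nonincreasing in $t$. It therefore equals a fixed nonempty set $\mathcal A$ on some interval. At almost every time in that interval, each $a\in\mathcal A$ satisfies
$$(\Lambda\mathbf 1)_a=0,\qquad \Lambda_{aa'}=0\quad\text{for }a'\notin\mathcal A .$$

Fix such a time and a station $j$ that meets $\mathcal A$. Tracing phase transitions backwards, we find a phase $a\in j$ in $\mathcal A$ with $p_a>0$. If $\sigma_j>0$, then $\mathcal A$ contains every phase of $j$ with a positive completion rate, and hence every phase of $j$. This contradicts the constraint in (14).

So $\sigma_j=0$. It follows that $\alpha_j=0$, and that every station routing to $j$ meets $\mathcal A$. The stations meeting $\mathcal A$ thus receive no jobs from outside their own set, which contradicts $\lambda>0$. This proves the claim.

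The solutions of (14) on $[0,1]$ with $|u(0)|_\infty=1$ form a compact set, as one sees by taking weak-$*$ limits of the $\sigma_j$. The contraction is therefore uniform, and $z$ decays exponentially. Since $\dot q_j\le C|z|-\vartheta_jq_j$, the lemma follows. ∎

The proof of the next lemma is in the Appendix.

**Lemma 12.** *If all $B_j>0$, or all $\vartheta_j>0$, then $\gamma_\infty>0$.*

*Proof of Theorem 4.* It remains to verify (C1)–(C4). Choose $t_1\ge1$ such that $h(\varphi_{t_1}x)\le h(x)/2$ for all $x$, and let
$$H(x)=C_1\int_0^{t_1}h(\varphi_sx)\,ds .$$
This function is Lipschitz, vanishes on $M$, and is comparable to $h$. Moreover,
$$\Delta(x,\varphi_tx)\le(C-C_1/2)\int_0^th(\varphi_sx)\,ds,\qquad h(\varphi_sx)\ge e^{-Cs}h(x).$$
For $C_1$ large, it follows that $\Delta(x,\varphi_tx)\le-t\,h(x)$ for $t\le1$.

Computing the mean jump from each state gives
$$X_n(t)=x+\int_0^t\big(b(X_n(s))+\mathsf G^\top\hat m^n\big)\,ds+\mathcal M_n(t), \tag{15}$$
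where $\hat m^n\to\hat m$ and $\mathcal M_n$ is a martingale. Write $\mathcal M^*(t)=\sup_{s\le t}|\mathcal M_n(s)|_\infty$. By Gronwall's inequality, for $t\le1$,
$$\Delta(x,X_n(t))\le-t\,h(x)+C(1+\mathcal M^*(t)),\qquad h(X_n(t))\le C\big(1+h(x)+\mathcal M^*(t)\big). \tag{16}$$

Jumps have size $O(\varepsilon_n)$ and total rate at most $C\varepsilon_n^{-2}(1+\varepsilon_nh)$. For fixed $L$ and large $n$, the processes
$$\exp\Big(\pm4L\,\mathcal M_{n,a}(t)-C_L\int_0^t\big(1+\varepsilon_nh(X_n(s))\big)\,ds\Big)$$
are therefore supermartingales. Their overall supremum $S$ satisfies $\mathbb P(S>y)\le2D/y$, so $\mathbb ES^{1/2}\le C$.

Insert the second bound in (16), and absorb the term $C_L\varepsilon_n\mathcal M^*(t)$. This gives
$$2L\mathcal M^*(t)\le C_L\big(1+\varepsilon_nt\,h(x)\big)+\log S,$$
and hence $\mathbb Ee^{L\mathcal M^*(t)}\le C_Le^{C_L\varepsilon_nth(x)}$. Together with the first bound in (16), this proves (C4).

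Now let $h(x)=O(1)$, and let $r_n$ be as in (C2). Split the jumps of $X_n/\varepsilon_n$ into two parts. In the first, each job entering a station is represented by the vector $p$ of that station. The second consists of the conditionally centered corrections $e_a-p$ made when a service starts in phase $a$.

The events in the first part occur at their nominal rates up to $o(\varepsilon_n^{-2})$. The number of service starts at station $j$ by time $r_n^2t$ equals the number of completions plus $O_{\mathbb P}(r_n/\varepsilon_n)$. It is therefore $(r_n/\varepsilon_n)^2(\lambda_jt+o_{\mathbb P}(1))$. So the limiting quadratic variation is that of the network without waiting, which is the covariance in (4). The martingale central limit theorem gives
$$\mathcal M_n(r_n^2\cdot)/r_n\Rightarrow\mathcal W,$$
and the second moments are bounded.

With $r_n=1$, (15) and Gronwall's inequality give (C1); the density of $S_n$ follows by rounding. They also give the $L^1$ bound in (C2). If $r_n\to0$, every limit law in (C2) is a nondegenerate Gaussian. If $r_n\to r>0$, the drifts $b(z_n+\cdot)$ converge locally uniformly along a subsequence. The limit is then a diffusion with Lipschitz drift and constant nondegenerate covariance, whose law at a positive time is equivalent to Lebesgue measure. This proves (C2).

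For (C3), each phase holds at least $c\varepsilon_n^{-2}$ jobs. Thus any prescribed bounded sequence of possible arrivals, phase changes and completions is exactly what occurs during time $\varepsilon_n^2$, with probability bounded below. The expected displacement is $O(\varepsilon_n)$. It suffices to lead two states with boundedly different counts to a common state.

Completions along a route from $j$ to the exit reduce the total at $j$ by one and preserve the other totals. So we may first equalize all station totals.

Next fix a phase $a_j\in j$ with $p_{a_j}>0$ at each station, and let all new services start in these phases. Send one external arrival along a route through $j$ to the exit. At each visit to a station $i$, move a job from phase $a_i$ to completion, except that at one visit to $j$ we move a job from a chosen phase $a$ instead. The net effect is to transfer one job from $a$ to $a_j$. Boundedly many such transfers equalize the two states. ∎

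## 8. Comparison to other results from the literature

For the $M/M/n$ queue, [GG13] gives explicit bounds independent of $n$ when $B<B^*$. Nguyen, Varma and Maguluri [NVM25] give finite-time bounds across many-server regimes. Both rely on reversibility. Our constants are not explicit, but Theorem 2(ii) applies to non-reversible networks and reaches every rate below the limiting gap.

Arapostathis, Hmedi and Pang [AHP21] prove Foster–Lyapunov inequalities, uniform in $n$, for multiclass many-server queues. Uniform Lyapunov functions also underlie [GZ06]. These functions are constructed from the model and do not identify the gap. To give mixing bounds uniform in $n$, a drift inequality must also be combined with a uniform overlap estimate on diffusion-scale sets. Proposition 1 supplies the continuity needed for such an estimate.

Convergence of spectra and mixing times is known for reversible walks under convergence of their heat kernels [CHK12]. Theorem 2 requires neither symmetry nor heat kernel estimates, and it allows the gap to be determined at infinity. We are not aware of an earlier determination of the heavy-traffic limit of the spectral gap for either class of networks considered here.

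## 9. Conclusion and open questions

We have shown that, under conditions on four scales, a diffusion approximation predicts both the spectral gap and the total variation distance to stationarity. This places the agreement found in [GG13, LK11] within a general theorem, and extends it to networks in both standard heavy-traffic regimes.

Several questions remain. Our compactness arguments give no rate for $\gamma_n-\gamma_\infty$. Condition (C2) excludes degenerate limits, such as that of join-the-shortest-queue in the HW regime. The framework is finite-dimensional, so it does not cover many-server networks with arbitrary service laws. Finally, Theorems 3 and 4 reduce the search for phase transitions in networks to a question about the limiting diffusion, and it would be interesting to determine where they occur.

## Appendix

*Proof of Lemma 1.* Let $\gamma'$ be the $L^2$ gap. If (1) holds, then $P^t(x,\{x\})-\pi(\{x\})=O(e^{-at})$ for every $x$. So the spectral measure of each indicator function vanishes on $(0,a)$, and $\gamma\le\gamma'$.

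Conversely, let $0<a<\gamma'$, and choose a finite set $K$ with $\gamma'\pi(K)>a$. A function $f$ vanishing on $K$ satisfies $\operatorname{Var}_\pi f\ge\pi(K)\pi(f^2)$. Thus the chain killed at the hitting time $\tau_K$ decays in $L^2$ at a rate greater than $a$, and $W(x)=\mathbb E_xe^{a\tau_K}$ is finite. Dynkin's formula gives $P^tW\le e^{-at}W+C$.

The strong Markov property at $\tau_K$ gives $\|P^t(x,\cdot)-\pi\|\le CW(x)e^{-at}$. Iterating the analogue of (8) gives (1) at every rate below $a$. ∎

*Proof of Lemma 8.* We construct $F$ from perturbed fluid paths, in the spirit of [DW94], and then use the drift argument of [Ha82].

We first record an approximation property. For each $\delta>0$ there is $\eta>0$ such that the following holds. If a solution of (3) on $[0,\tau]$ satisfies the side conditions of a fluid path and $w^*(\tau)\le\eta\tau$, then it is uniformly within $\delta\tau$ of a fluid path.

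To see this, scale to $\tau=1$. Since $Y$ is Lipschitz, the displacement is bounded by a constant $C$. Initial coordinates exceeding $C+1$ stay positive, so they may be lowered to $C+1$ and restored afterwards. The property then follows from the Arzelà–Ascoli theorem, because a uniform limit of solutions with $w\to0$ is a fluid path.

A *chain from $q$* is a path started at $q$ that consists of finitely many jumps within the orthant and finitely many fluid paths. We require that $q_f$ vanish nowhere on these fluid paths, endpoints included. Let $\tau$ be its duration, $J$ the total length of its jumps, and $q'$ its endpoint. We claim that
$$\tau+|q'_f|\le C_1(|q_f|+J). \tag{17}$$

Divide the chain into stages. A stage that starts with $|q_f|=h_i$ lasts for time $2C_0h_i$, unless the chain ends first. Let $J_i$ be the total length of its jumps. There are finitely many stages, because $|q_f|$ is bounded below on the fluid pieces. Throughout a stage, $|q_f|\le Ch_i+J_i$.

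If $J_i/h_i$ is sufficiently small, the approximation property and (N2) give $h_{i+1}\le h_i/2$. In all cases, therefore, $h_{i+1}\le h_i/2+CJ_i$. Summing proves (17).

Define
$$F(q)=\sup\big(\tau+|q'_f|-C_1J\big),$$
where the supremum is over all chains from $q$, including the empty one. Then $|q_f|\le F(q)\le C_1|q_f|$, and $F$ is positively homogeneous. Prefixing a jump shows that $F$ is $C_1$-Lipschitz. Prefixing a fluid path shows that $F(q(t))\le F(q(0))-t$ if $q_f$ does not vanish on $[0,t]$.

Now fix a large $t_1$, and suppose that $F(Q(0))\ge C_2t_1$, with $C_2$ large. For a suitable fixed $\eta$, the approximation property gives
$$F(Q(t_1))-F(Q(0))\le-3t_1/4\qquad\text{on }\{w^*(t_1)\le\eta t_1\}.$$
Off this event, the increment is at most $Cw^*(t_1)$. By (11), $\mathbb Ew^*(t_1)\le C(\sqrt{t_1}+\varepsilon_nt_1)$. So the mean increment is at most $-t_1/2$ when $t_1$ and $n$ are large.

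From every state, the maximal increment on $[0,t_1]$ has a uniformly exponential tail. For small $u_0$ and all initial states, it follows that
$$\mathbb Ee^{u_0F(Q(t_1))}\le e^{-u_0t_1/4}e^{u_0F(Q(0))}+C .$$
Iteration gives the first bound of the lemma. Summing over the blocks of length $t_1$ gives the second. ∎

*Proof of Lemma 10.* The displacement bound follows from (3) and (11). Consider two states whose queue vectors $q,q'$ have $|q-q'|+|q_f|+|q'_f|$ bounded. Let $q^*_s=\min(q_s,q'_s)$ and $q^*_f=0$. We steer both networks to $q^*$ by an abelian argument of the type in [DF91].

Call each arrival stream and each service process a *clock*. Make a list of moves as follows. First send the jobs of $q-q^*$ to the exit, one at a time. Then send boundedly many external arrivals to the exit, one at a time, so that every clock rings at least once. The list has bounded length, can be executed in order, and leads from $q$ to $q^*$.

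Require that routing follow the list and that each listed interarrival or service interval have length at most a large constant. By (2), this has probability bounded below. Choose a fixed $t$ exceeding the total length of these intervals. Require also that the next interval of each clock be longer than $t$. Then no unlisted move occurs by time $t$.

We claim that all listed moves do occur. At any time, consider the first move in the list that has not yet occurred. If it is an arrival, its clock is running on a listed interval. If it is a service of class $k$, then class $k$ is nonempty, because all earlier moves have occurred. Its station is therefore serving $k$ or a higher class. A higher class is fast, and so is empty once its listed services are exhausted. Thus some listed interval is always being consumed, which proves the claim.

At time $t$ the queue vector is $q^*$, and each clock is in its long interval. The elapsed parts of these intervals are at most $t$ and do not depend on their lengths. The densities of the intervals are bounded below on $[t,3t]$. So the joint law of the queue vector and the residual times dominates
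$$c\,\delta_{q^*}\otimes\big(\text{Lebesgue measure on }[t,2t]^{\text{clocks}}\big).$$

The same holds from $q'$. With probability bounded below, we can thus couple the two networks so that their queues and residual times agree at time $t$. Afterwards, drive them by the same primitives. Repeating the construction shows that, with probability bounded below, every clock rings within a further bounded time. The elapsed times then agree as well. ∎

*Proof of Lemma 12.* The diffusion (4) has a positive continuous transition density, so bounded sets are small. By Harris' theorem [MT09, Chapters 15–16] and Lemma 3(i), it suffices to find an $L$-weight $U$ and a time $T$ such that
$$U(x)\to\infty\quad\text{as }|x|\to\infty,\qquad \limsup_{|x|\to\infty}P_\infty^TU(x)/U(x)<1 .$$
We use the function $H$ from Section 7. If all $\vartheta_j>0$, then $M=\{0\}$, and $U=e^H$ works by (C4).

Suppose now that $B_{\min}=\min_jB_j>0$. Let $\omega=1+\sup_{t\le T}|\mathcal W(t)|$. Applying Lemma 11 and Gronwall's inequality on successive intervals of fixed length gives
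$$h(X(t))\le Ce^{-ct}h(x)+C\omega,\qquad t\le T, \tag{18}$$
with constants independent of $T$.

Put $\mathsf R=(I-\mathsf P^\top)\operatorname{diag}(\mu)$. The linear map $x\mapsto\big(-\sum_{a\in j}((\mathsf G^\top)^{-1}x)_a\big)_j$ equals $\mathsf R^{-1}q(x)+O(|z(x)|)$. Applying it to (4) gives
$$q(X(t))=q(x)+\xi(t)+\mathsf R\big(Y(t)-Bt\big)-\int_0^t\operatorname{diag}(\vartheta)\,q(X(s))\,ds .$$
Here $Y_j(t)=-\int_0^t\sum_{a\in j}z_a(X(s))\,ds$ is nondecreasing and increases only when $q_j=0$. By (18), $\xi^*=\sup_{t\le T}|\xi(t)|\le C(h(x)+\omega)$.

Let $(\tilde q,\tilde Y)$ solve the same Skorokhod problem without the integral term. We use two standard properties of reflection with an M-matrix; see [KW96]. Subtracting a nondecreasing path from the input decreases the solution, so $q(X)\le\tilde q$. Also, the regulator is the least nonnegative nondecreasing path that keeps the solution nonnegative. Hence $\tilde Y(t)\le Bt+\xi^*\mathsf R^{-1}\mathbf 1$.

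Let $\Phi(x)=\mathbf 1^\top\mathsf R^{-1}q(x)+C_2H(x)$. Take first $C_2$ and then $T$ large. The preceding bounds give
$$\Phi(X(T))-\Phi(x)\le C\omega-h(x)-TB_{\min}\,1\{\tilde Y_j(T)=0\text{ for some }j\},$$
with $C$ independent of $T$.

As $|x|\to\infty$, either $h(x)\ge TB_{\min}$, or some $q_j(x)$ is large and the indicator equals one with probability tending to one. Therefore
$$\limsup_{|x|\to\infty}\mathbb E_xe^{u(\Phi(X(T))-\Phi(x))}\le\mathbb Ee^{u(C\omega-TB_{\min})}.$$
Since $\mathbb E\omega=O(\sqrt T)$, the right side is less than one for large $T$ and then small $u>0$. The function $U=e^{u\Phi}$ is a $uC_2$-weight with the required properties. ∎

## References

[AHP21] A. Arapostathis, H. Hmedi and G. Pang. On uniform exponential ergodicity of Markovian multiclass many-server queues in the Halfin–Whitt regime. *Math. Oper. Res.* 46 (2021).

[AL87] M. Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. *Comm. Pure Appl. Math.* 40 (1987).

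[An71] P. M. Anselone. *Collectively Compact Operator Approximation Theory and Applications to Integral Equations.* Prentice-Hall, 1971.

[BD84] J. P. C. Blanc and E. A. van Doorn. Relaxation times for queueing systems. CWI Report OS-R8407, 1984.

[BDM23] A. Braverman, J. G. Dai and M. Miyazawa. The BAR approach for multiclass queueing networks with SBP service policies. arXiv:2302.05791.

[Bl85] J. P. C. Blanc. The relaxation time of two queueing systems in series. *Stochastic Models* 1 (1985).

[BL07] A. Budhiraja and C. Lee. Long time asymptotics for constrained diffusions in polyhedral domains. *Stochastic Process. Appl.* 117 (2007).

[CHK12] D. Croydon, B. Hambly and T. Kumagai. Convergence of mixing times for sequences of random walks on finite graphs. *Electron. J. Probab.* 17 (2012).

[CY01] H. Chen and H.-Q. Ye. Existence condition for the diffusion approximations of multiclass priority queueing networks. *Queueing Syst.* 38 (2001).

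[DDG14] J. G. Dai, A. B. Dieker and X. Gao. Validity of heavy-traffic steady-state approximations in many-server queues with abandonment. *Queueing Syst.* 78 (2014).

[DF91] P. Diaconis and W. Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. *Rend. Sem. Mat. Univ. Politec. Torino* 49 (1991).

[DHT10] J. G. Dai, S. He and T. Tezcan. Many-server diffusion limits for $G/Ph/n+GI$ queues. *Ann. Appl. Probab.* 20 (2010).

[DW94] P. Dupuis and R. J. Williams. Lyapunov functions for semimartingale reflecting Brownian motions. *Ann. Probab.* 22 (1994).

[DW10] A. B. Dieker and J. Warren. Series Jackson networks and noncrossing probabilities. *Math. Oper. Res.* 35 (2010).

[GG13] D. Gamarnik and D. A. Goldberg. On the rate of convergence to stationarity of the M/M/N queue in the Halfin–Whitt regime. *Ann. Appl. Probab.* 23 (2013).

[Gu14] I. Gurvich. Validity of heavy-traffic steady-state approximations in multiclass queueing networks: the case of queue-ratio disciplines. *Math. Oper. Res.* 39 (2014).

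[GZ06] D. Gamarnik and A. Zeevi. Validity of heavy traffic steady-state approximations in generalized Jackson networks. *Ann. Appl. Probab.* 16 (2006).

[Ha82] B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. *Adv. Appl. Probab.* 14 (1982).

[HW81] S. Halfin and W. Whitt. Heavy-traffic limits for queues with many exponential servers. *Oper. Res.* 29 (1981).

[KL99] G. Keller and C. Liverani. Stability of the spectrum for transfer operators. *Ann. Scuola Norm. Sup. Pisa* 28 (1999).

[KM12] I. Kontoyiannis and S. P. Meyn. Geometric ergodicity and the spectral gap of non-reversible Markov chains. *Probab. Theory Related Fields* 154 (2012).

[KW96] O. Kella and W. Whitt. Stability and structural properties of stochastic storage networks. *J. Appl. Probab.* 33 (1996).

[LK11] J. S. H. van Leeuwaarden and C. Knessl. Transient behavior of the Halfin–Whitt diffusion. *Stochastic Process. Appl.* 121 (2011).

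[LMT96] R. B. Lund, S. P. Meyn and R. L. Tweedie. Computable exponential convergence rates for stochastically ordered Markov processes. *Ann. Appl. Probab.* 6 (1996).

[MT09] S. P. Meyn and R. L. Tweedie. *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge University Press, 2009.

[NVM25] H. H. Nguyen, S. M. Varma and S. T. Maguluri. Finite-time behavior of Erlang-C model: mixing time, mean queue length and tail bounds. arXiv:2504.02207.

[Re84] M. I. Reiman. Open queueing networks in heavy traffic. *Math. Oper. Res.* 9 (1984).

[TW93] L. M. Taylor and R. J. Williams. Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. *Probab. Theory Related Fields* 96 (1993).

[vD81] E. A. van Doorn. *Stochastic Monotonicity and Queueing Applications of Birth-Death Processes.* Springer, 1981.

[Wi98] R. J. Williams. An invariance principle for semimartingale reflecting Brownian motions in an orthant. *Queueing Syst.* 30 (1998).
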